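\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hp}{\mathcal H_{\rm pot}}
\newcommand{\Hs}{\mathcal H_{\rm sol}}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F_\ve}
\newcommand{\sto}{\rightsquigarrow}

\title{Homogenisation of nonlinear conductive--radiative heat transfer\\ in periodic and random porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

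\begin{document}
\maketitle

\begin{abstract}
We study heat conduction in an opaque porous solid whose grey walls exchange radiation according to the Stefan--Boltzmann law. Allaire and El Ganaoui derived a nonlinear effective equation for closed periodic cavities and justified it for the linearised problem. We prove convergence for the nonlinear problem with data of any size. The result holds for every connected periodic Lipschitz solid, with open or closed pores. For positive boundary temperatures it also holds almost surely in every stationary ergodic, locally Lipschitz medium with finite specific surface and finite mean square chord length, with no connectivity or extension assumption. In periodic media with two non-parallel empty slabs the moment condition fails. There we show that the effective conductivity grows like the logarithm of the number of cells across the sample, with an explicit tensor that is independent of the emissivity and of the conductivity of the solid.
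\end{abstract}

\noindent\textbf{Key words.} Homogenisation, radiative heat transfer, nonlocal boundary conditions, random porous media, two-scale convergence, infinite horizon

\medskip
\noindent\textbf{AMS subject classifications.} 35B27, 35J66, 35R60, 80M40

\section{Introduction}

In reactor cores, furnace insulation, ceramic foams and packed beds, much of the heat crosses the pores as thermal radiation. Each wall element emits in proportion to the fourth power of its temperature and receives radiation from all the walls that it can see. Resolving this exchange in every pore is impractical, so engineering models use a temperature-dependent effective conductivity instead. We ask when such a conductivity exists.

The microscopic model is a heat equation with a nonlinear and nonlocal boundary condition, whose solvability in a fixed enclosure is well understood \cite{Druet,Tiihonen}. Its homogenisation goes back to Bakhvalov \cite{Bakhvalov}. Allaire and El Ganaoui \cite{AE} considered closed periodic cavities in the critical scaling, where both mechanisms contribute to the limit. They derived a quasilinear effective equation by formal expansions and proved convergence for the linearised problem. Their analysis was extended to cylindrical channels and to second order correctors in \cite{AH1,AH2}, and a formal derivation for granular and porous media is given in \cite{RPH}. Error estimates are known under regularity assumptions \cite{MaCui} and for special geometries such as stacks of plates \cite{Amosov}. To our knowledge, unconditional convergence for the nonlinear problem has remained open even for the periodic cavities of \cite{AE}, and no convergence theorem is available for general open pores or for random media.

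Here we prove such a theorem. Theorem~\ref{thm:hom} shows that the temperature converges to the solution of
\[
-\nabla\cdot(A(T)\nabla T)=\theta f,
\]
where $\theta$ is the solid fraction and $f$ is the heat source. It applies to every connected periodic Lipschitz solid, and so justifies the nonlinear effective equation of \cite{AE}. It also applies to stationary ergodic media in which the chords of the pore space have a finite second moment, for instance Poisson balls of any density. Theorem~\ref{thm:log} shows that some restriction on long chords is needed. In a lattice of disjoint balls of period $\ve$, and in any periodic medium with two non-parallel empty slabs, the effective conductivity is asymptotic to $4T^3\log(1/\ve)A_\infty$. The tensor $A_\infty$ is determined by the slabs alone.

There are two main difficulties. The operator is not monotone, and the solid may be disconnected or arbitrarily irregular, so that the extension operators normally used for compactness \cite{Acerbi,Heida} are unavailable. Our key observation is that a straight line alternates between solid segments, along which heat is conducted, and chords, whose ends exchange radiation. Integrating over lines gives Poincar\'e and trace inequalities whose constants do not depend on the geometry. Similarly, a constant flux in the solid can be continued across the pores to an explicit divergence-free field, which bounds $A(T)$ from below. These facts give strong convergence of the temperature in the solid and on the walls. We then identify the limit by two-scale convergence \cite{Allaire,Nguetseng}, in the form developed for random measures in \cite{ZP} and for random networks in \cite{Faggionato}.

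The logarithmic law parallels superdiffusion in the periodic Lorentz gas, proved in the plane in \cite{SV} and associated with planar gaps in higher dimensions in \cite{Dettmann,Sanders}. It relies on the tail of the free path length, which was conjectured by Dettmann \cite{Dettmann} and established in \cite{NSV} for unions of smooth convex obstacles. We include a short proof of the version needed here, for Lipschitz solids.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:est} contains existence and a priori estimates. The effective equation is derived in Section~\ref{sec:hom}, and the logarithmic law in Section~\ref{sec:log}. The appendices contain the facts on two-scale convergence that we use and the computation of the free path asymptotics.

\section{Microscopic model}\label{sec:model}

Let $d\ge2$. Let $(\tau_x)_{x\in\R^d}$ be a measure preserving ergodic action on a probability space with countably generated $\sigma$-algebra. This action and all random objects are jointly measurable. The solid is a random open set $S=S(\omega)$ with $S(\tau_x\omega)=S(\omega)-x$. Near each point of $\Gamma=\partial S$ it is the subgraph of a Lipschitz function; no bound is imposed on the Lipschitz constants or on the size of these neighbourhoods. The unit normal $n$ points into the pores. We put $S_\ve=\ve S$ and $\Gamma_\ve=\ve\Gamma$ for $0<\ve\le1$, and omit the index when $\ve=1$. Media with period cell $Y=[0,1)^d$ correspond to the probability space $\R^d/\Z^d$. For them, all almost sure statements below hold for every translate.

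A \emph{chord} is a pair $(x,v)$, with $x\in\Gamma_\ve$ and $v$ in the unit sphere $\Sph$, such that $v\cdot n(x)>0$. It ends at the first point $x'$ of $\overline S_\ve$ on the ray $x+tv$, $t>0$. The set of chords is $\Sigma_\ve$, and $\ell$ denotes the length of a chord of $S$. Averaging with Lambert's cosine law is written as
\[
Nh(x)=\frac1{c_d}\int_{v\cdot n>0}h(x,v)\,v\cdot n\,dv ,
\]
where $c_d$ is the volume of the unit ball of $\R^{d-1}$, so that $N1=1$. On the disjoint union of $S_\ve$ and $\Sigma_\ve$ we use the measure
\[
\int h\,d\mu_\ve=\int_{S_\ve}h\,dx+\frac\ve2\int_{\Gamma_\ve}Nh\,d\sigma .
\]
For $B\subset\R^d$, the integral $\int_Bh\,d\mu_\ve$ is over the points of $S_\ve\cap B$ and the chords that start in $B$. If $h$ is a stationary function on $S\cup\Sigma$, we write $h^\ve=h(\cdot/\ve)$ and $\la h\ra=\mathbb E\int_Yh\,d\mu$.

The area formula, applied to the projection of $\Gamma_\ve$ on $v^\perp$, gives Crofton's formula
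\begin{equation}\label{crofton}
\int_{\Gamma_\ve}Nh\,d\sigma=\frac1{c_d}\int_\Sph\int_{v^\perp}\ \sum_{x\in\zeta+\R v,\ (x,v)\in\Sigma_\ve}h(x,v)\,d\zeta\,dv .
\end{equation}
It also shows that almost every line meets $\Gamma_\ve$ in a locally finite set of transversal crossings. Chords with the same direction are disjoint, so \eqref{crofton}, applied to $\min\{\ell,t\}$ in large balls, gives $\la\one_\Sigma\ell\ra\le|\Sph|/(2c_d)$. Thus almost all chords are finite. By \eqref{crofton} the reversal $(x,v)\mapsto(x',-v)$ preserves $\mu_\ve$, and by stationarity it preserves $\la\cdot\ra$. The words \emph{even} and \emph{odd} refer to this reversal.

On a chord, a function $w$ of position is evaluated at $x$, and $w'=w(x')$. In the solid we set $w'=w$ and $\ell=0$. We define $\bar w=(w+w')/2$ and
\[
D_\ve w=\nabla w\quad\text{in }S_\ve,\qquad D_\ve w=\frac{w'-w}\ve\quad\text{on }\Sigma_\ve .
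\]
Then $D_\ve(w\varphi)=\bar wD_\ve\varphi+\bar\varphi D_\ve w$.

Let $K$ be the conductivity, $e$ the emissivity and $\Omega$ the sample. In units where the Stefan--Boltzmann constant is one, the temperature $T_\ve$ and the radiosity $R_\ve$ (the radiation leaving the wall) satisfy
\begin{equation}\label{micro}
\begin{aligned}
-\nabla\cdot(K^\ve\nabla T_\ve)&=f&&\text{in }S_\ve\cap\Omega,\\
-K^\ve\nabla T_\ve\cdot n&=\ve^{-1}q_\ve,\qquad q_\ve:=R_\ve-NR_\ve'&&\text{on }\Gamma_\ve\cap\Omega,\\
R_\ve&=e^\ve T_\ve^4+(1-e^\ve)NR_\ve'&&\text{on }\Gamma_\ve,\\
T_\ve&=g&&\text{in }S_\ve\setminus\Omega .
\end{aligned}
\end{equation}
Rays that leave the sample meet walls at the prescribed temperature $g$. For closed periodic cavities that avoid $\partial\Omega$, this is the model of \cite{AE} with a Dirichlet condition on the outer boundary.

Following the network description of radiation \cite{Oppenheim}, we put $r=(1-e)/e$ and $u_\ve=T_\ve^4$. The third equation becomes
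\begin{equation}\label{network}
u_\ve-R_\ve=r^\ve q_\ve,\qquad q_\ve=-\ve ND_\ve R_\ve .
\end{equation}
Hence $D_\ve u_\ve=M_\ve D_\ve R_\ve$ on $\Sigma_\ve$, where $M_\ve j=j-\ve D_\ve(r^\ve Nj)$.

We write $\|\cdot\|$ for the norm of $L^2(\mu_\ve)$, $\|\cdot\|_\Sigma$ for its restriction to chords, and $\|\psi\|_\Gamma^2=\ve\int_{\Gamma_\ve}\psi^2d\sigma$. For odd $j\in L^2(\Sigma_\ve)$ and $\psi\in L^2(\Gamma_\ve)$, reversal and Jensen's inequality give
\begin{equation}\label{green}
\int_{\Sigma_\ve}jD_\ve\psi\,d\mu_\ve=-\int_{\Gamma_\ve}\psi Nj\,d\sigma,\qquad
\|Nj\|_\Gamma^2\le2\|j\|_\Sigma^2,\qquad \|\ve D_\ve\psi\|_\Sigma^2\le2\|\psi\|^2_\Gamma .
\end{equation}
The bilinear form of $M_\ve$ on odd functions is therefore $\int j_1j_2\,d\mu_\ve+\ve\int r^\ve Nj_1Nj_2\,d\sigma$. So $M_\ve$ is symmetric and
\begin{equation}\label{Mbound}
1\le M_\ve\le1+2\sup r .
\end{equation}
Conversely, given $u_\ve$, the function $R_\ve=u_\ve+\ve r^\ve NM_\ve^{-1}D_\ve u_\ve$ solves \eqref{network}.

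\section{Existence and a priori estimates}\label{sec:est}

The following conditions are in force throughout the paper.

\begin{assumption}[Medium and data]\label{ass}\hfill
\begin{itemize}
\item The solid fraction $\theta=\la\one_S\ra$ is positive, and the specific surface $2\la\one_\Sigma\ra$ is finite.
\item $K$ and $e$ are stationary, $K$ is symmetric, and $\alpha\le K\le\alpha^{-1}$, $\alpha\le e\le1$ for a constant $\alpha>0$.
\item $\Omega$ is a bounded Lipschitz domain and $0\le f\in L^\infty(\Omega)$. The function $g\ge0$ is Lipschitz on $\R^d$ and equals a constant $g_\infty$ outside a compact set.
\end{itemize}
\end{assumption}

Let $V_\ve$ be the space of functions in $H^1(S_\ve)$ that vanish almost everywhere outside $\Omega$.

\begin{definition}[Weak solution]
A weak solution of \eqref{micro} is a bounded nonnegative function $T_\ve\in g+V_\ve$ such that the field
\[
J_\ve=K^\ve\nabla T_\ve\quad\text{in }S_\ve,\qquad J_\ve=M_\ve^{-1}D_\ve u_\ve=D_\ve R_\ve\quad\text{on }\Sigma_\ve
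\]
satisfies
\begin{equation}\label{weak}
\int J_\ve\cdot D_\ve\varphi\,d\mu_\ve=\int_{S_\ve\cap\Omega}f\varphi\,dx\qquad\text{for all }\varphi\in V_\ve .
\end{equation}
\end{definition}

We measure solutions by
\[
E_\ve=\int_{S_\ve}(1+T_\ve^3)|\nabla T_\ve|^2dx+\|D_\ve u_\ve\|_\Sigma^2,\qquad Q_\ve=\int_{S_\ve\cap\Omega}T_\ve^4\,dx ,
\]
and note that $\|J_\ve\|^2\le CE_\ve$.

\begin{theorem}\label{thm:est}
Almost surely, problem \eqref{micro} has a weak solution for every $\ve$. Every weak solution satisfies $T_\ve\ge\inf g$ and
\begin{align}
\|D_\ve(T_\ve-t)_+\|^2&\le C\|f\|_\infty\int_{S_\ve}(T_\ve-t)_+dx\qquad\text{for }t\ge t_0:=\max\{1,\sup g\},\label{level}\\
E_\ve&\le C\|D_\ve(g+g^4)\|^2+C\|f\|_\infty(1+Q_\ve),\label{energy}
\end{align}
with $C=C(\alpha,|\Omega|)$. If $\la\ell^2\ra<\infty$, then almost surely $E_\ve+Q_\ve$ is bounded independently of $\ve$.
\end{theorem}

The theorem is proved in Lemmas~\ref{lem:exist} and \ref{lem:bounds}. We begin with the inequalities that replace extension operators. For a chord $(y,v)$ of $S$, let $\ell_-$ be the length of the solid segment that precedes it on its line. Then $\ell_->0$ almost everywhere.

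\begin{lemma}[Inequalities along lines]\label{lem:lines}
Let $w$ be of class $H^1$ on bounded parts of $S_\ve$. Let $B$ be bounded and convex, let $B^+$ be its unit neighbourhood, and let $0<a\le1$. Then, with $C$ depending only on $d$,
\begin{align}
\int_{S_\ve\cap B}\int_{S_\ve\cap B}|w(x)-w(y)|\,dy\,dx&\le C(\operatorname{diam}B)^{d+1}\int_B|D_\ve w|\,d\mu_\ve,\label{line1}\\
\int_{S_\ve}|w|\,dx&\le C\operatorname{diam}\Omega\int|D_\ve w|\,d\mu_\ve\qquad\text{if }w\in V_\ve,\label{line2}\\
\int_B\one_{\Sigma_\ve}\one_{\{\ell_-^\ve\ge a\}}|w|\,d\mu_\ve&\le C\int_{S_\ve\cap B^+}\big(a^{-1}|w|+\ve|\nabla w|\big)\,dx .\label{line3}
\end{align}
\end{lemma}

\begin{proof}
Since $w$ extends locally across $\Gamma_\ve$ as an $H^1$ function, it is absolutely continuous on the solid segments of almost every line, and its values at their ends are given by its trace. On such a line, with direction $v$, define
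\[
\operatorname{Var}_B=\int_{\text{line}\,\cap S_\ve\cap B}|\nabla w|+\sum|w'-w|,
\]
where the sum is over the chords of direction $v$ on the line that start in $B$. By \eqref{crofton},
\[
\int_\Sph\int_{v^\perp}\operatorname{Var}_B\,d\zeta\,dv\le C\int_B|D_\ve w|\,d\mu_\ve .
\]
Two points $x,y\in S_\ve\cap B$ on the line satisfy $|w(x)-w(y)|\le\operatorname{Var}_B$, by convexity. Polar coordinates for $y$ about $x$ give \eqref{line1}.

Since chords are finite, almost every ray from a point $x\in S_\ve\cap\Omega$ meets $S_\ve\setminus\overline\Omega$. For $w\in V_\ve$ this implies $|w(x)|\le\operatorname{Var}_{\R^d}$, and integration in $x$ and $v$ gives \eqref{line2}.

Finally, if $\ell^\ve_-(x,v)\ge a$, then
\[
\ve|w(x)|\le\int_0^{\ve a}\big(a^{-1}|w|+\ve|\nabla w|\big)(x-tv)\,dt .
\]
On each line these segments are disjoint, so \eqref{crofton} gives \eqref{line3}.
\end{proof}

The next lemma is a quantitative form of the maximum principle for radiative exchange, cf.\ \cite{Druet,Tiihonen}.

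\begin{lemma}\label{lem:markov}
Let $u$ differ from a constant by an element of $L^2(\Gamma_\ve)$. Let $h:\R\to\R$ be nondecreasing with Lipschitz constant $\Lambda$. Then
\[
\int_{\Sigma_\ve}M_\ve^{-1}D_\ve u\;D_\ve h(u)\,d\mu_\ve\ge\frac\alpha{4\Lambda}\|D_\ve h(u)\|_\Sigma^2 .
\]
\end{lemma}

\begin{proof}
Let $R$ and $q$ correspond to $u$ through \eqref{network}, and put $\psi=h(u)-h(R)$. Then $q\psi\ge0$ and $|\psi|\le\Lambda|q|/\alpha$. By \eqref{green}, the integral equals
\[
\frac1\ve\int_{\Gamma_\ve}q\psi\,d\sigma+\int_{\Sigma_\ve}D_\ve R\,D_\ve h(R)\,d\mu_\ve
\ge\frac\alpha{2\Lambda}\|D_\ve\psi\|_\Sigma^2+\frac1\Lambda\|D_\ve h(R)\|_\Sigma^2 .
\]
The claim follows because $h(u)=\psi+h(R)$.
\end{proof}

We use Stampacchia's lemma \cite[Lemma II.B.1]{KS} in the following form. If $s>2$ and $\|(T-t)_+\|_{L^s}^2\le C_0\|(T-t)_+\|_{L^1}$ for all $t\ge t_0$, then $T$ is bounded above in terms of $s$, $C_0$, $t_0$ and $|\{T>t_0\}|$.

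\begin{lemma}\label{lem:exist}
A weak solution exists. Every weak solution satisfies $T_\ve\ge\inf g$ and \eqref{level}.
\end{lemma}

\begin{proof}
Fix $\ve$ and cover $\overline{S_\ve\cap\Omega}$ by finitely many Lipschitz patches. The space $V_\ve$ embeds compactly in $L^2(S_\ve)$ and $L^2(\Gamma_\ve)$, and continuously in $L^s(S_\ve)$ for some $s>2$. By \eqref{line2} and the Poincar\'e inequality on the patches, $\|D_\ve\cdot\|$ is an equivalent norm on it.

For $k\ge1$ define the bi-Lipschitz function $\beta_k$ by $\beta_k(0)=0$ and $\dot\beta_k(t)=k^{-1}+4\min\{t_+,k\}^3$. Given $\tilde u\in L^2(S_\ve\cap\Omega)$, the Lax--Milgram lemma yields $u\in\beta_k(g)+V_\ve$ with
\[
\int_{S_\ve\cap\Omega}\frac{K^\ve\nabla u\cdot\nabla\varphi}{\dot\beta_k(\beta_k^{-1}(\tilde u))}\,dx+\int_{\Sigma_\ve}M_\ve^{-1}D_\ve u\,D_\ve\varphi\,d\mu_\ve=\int_{S_\ve\cap\Omega}f\varphi\,dx\qquad(\varphi\in V_\ve).
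\]
The map $\tilde u\mapsto u$ is continuous in $L^2$, and its range is bounded in $\beta_k(g)+V_\ve$. Schauder's theorem gives a fixed point $u$. Then $T=\beta_k^{-1}(u)$ solves \eqref{weak} with $\beta_k(T)$ in place of $T^4$.

Take $\varphi=\min\{u-\beta_k(\inf g),0\}$. The right-hand side is nonpositive and the conduction term is nonnegative. Lemma~\ref{lem:markov} then gives $D_\ve\varphi=0$, so $T\ge\inf g$. For $t\ge t_0$, the function $(T-t)_+\in V_\ve$ is a nondecreasing $1$-Lipschitz function of $u$. Testing with it gives \eqref{level}. Both arguments also apply to any weak solution, with $T^4$ in place of $\beta_k(T)$.

By Stampacchia's lemma, $T$ is bounded independently of $k$, and hence so is $\|D_\ve u\|_\Sigma$. Testing with $T-g$ now bounds $T-g$ in $V_\ve$. As $k\to\infty$, a subsequence converges weakly in $V_\ve$ and strongly in $L^2(\Gamma_\ve)$. The limit is a weak solution.
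\end{proof}

\begin{lemma}\label{lem:bounds}
Every weak solution satisfies \eqref{energy}. If $\la\ell^2\ra<\infty$, then almost surely $\sup_\ve(E_\ve+Q_\ve)<\infty$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:markov} with $h(u)=\max\{u,\eta\}^{1/4}$ and $\eta\to0$ gives $\int_{\Sigma_\ve}J_\ve D_\ve T_\ve\,d\mu_\ve\ge0$. With \eqref{Mbound}, this shows that $\int J_\ve\cdot D_\ve(T_\ve+u_\ve)\,d\mu_\ve\ge cE_\ve$. Testing \eqref{weak} with $T_\ve+u_\ve-g-g^4$ and using Young's inequality proves \eqref{energy}.

Now suppose $\la\ell^2\ra<\infty$, and let $B\supset\overline\Omega$ be a ball outside which $g$ is constant. By the ergodic theorem, $\int_B(1+(\ell^\ve)^2)\,d\mu_\ve$ is bounded. The fields $D_\ve g$, $D_\ve g^4$ and $D_\ve u_\ve$ vanish except at points of $B$ and on chords with an end in $B$. Hence $\|D_\ve g\|+\|D_\ve g^4\|\le C$ and $E_\ve\le C(1+Q_\ve)$. Applying \eqref{line2} to $u_\ve-g^4$, with $\nabla u_\ve=4T_\ve^3\nabla T_\ve$, we obtain
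\[
Q_\ve\le C+CE_\ve^{1/2}\Big(1+\int_{S_\ve\cap B}T_\ve^3\,dx\Big)^{1/2}\le C(1+Q_\ve)^{7/8}.
\]
This bounds $Q_\ve$, and therefore $E_\ve$.
\end{proof}

\section{Convergence and the macroscopic equation}\label{sec:hom}

In this section $\la\ell^2\ra<\infty$. Let $\HH$ be the separable Hilbert space of stationary fields $b$ that are vector valued in $S$, scalar and odd on $\Sigma$, and satisfy $\la|b|^2\ra<\infty$. The operator $M$ acts on their chord parts, where it is again symmetric and satisfies \eqref{Mbound}.

Let $\mathcal W$ be the span of the stationary functions $w(y,\omega)=\int\varphi(y-x)\Theta(\tau_x\omega)\,dx$, with $\varphi\in C_c^\infty(\R^d)$ and $\Theta$ a bounded random variable. These functions and their gradients are bounded. Let $\Hp$ be the closure of $D\mathcal W$ in $\HH$, and let $\Hs=\Hp^\perp$. Stationarity and Fubini's theorem give $\la b\cdot Dw\ra=\mathbb E\big[\Theta\int b\cdot D\varphi\,d\mu\big]$. Thus $b\in\Hs$ if and only if, almost surely,
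\begin{equation}\label{sol}
\int b\cdot D\varphi\,d\mu=0\qquad\text{for all }\varphi\in C_c^\infty(\R^d).
\end{equation}
By density, \eqref{sol} extends to all $\varphi\in H^1(S)$ with bounded support.

For $p\in\R^d$ let $\pi_p=D(p\cdot y)\in\HH$, which equals $p$ in $S$ and $\ell\,p\cdot v$ on $\Sigma$. The mean flux $[b]\in\R^d$ of $b\in\HH$ is defined by $[b]\cdot p=\la b\cdot\pi_p\ra$. For $T\ge0$, let $\mathbf a_T$ act as $K$ in $S$ and as $4T^3M^{-1}$ on $\Sigma$. The effective conductivity is the symmetric matrix given by
\begin{equation}\label{cell}
p\cdot A(T)p=\inf_{\Phi\in\pi_p+\Hp}\la\mathbf a_T\Phi\cdot\Phi\ra .
\end{equation}
For $T>0$ the minimiser is the unique $\Phi\in\pi_p+\Hp$ with $\mathbf a_T\Phi\in\Hs$, and $A(T)p=[\mathbf a_T\Phi]$. For closed periodic cavities this is the cell problem of \cite{AE},
\[
\nabla\cdot K(p+\nabla\chi)=0\ \text{ in }S,\qquad -K(p+\nabla\chi)\cdot n=4T^3G(p\cdot y+\chi)\ \text{ on }\Gamma,
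\]
where $\chi$ is periodic and $G$ is the map $u\mapsto q$ defined by \eqref{network}.

\begin{lemma}\label{lem:A}
The map $b\mapsto[b]$ takes $\Hs$ onto $\R^d$. The matrix $A$ is nondecreasing in $T$ and locally Lipschitz on $(0,\infty)$, where
\begin{equation}\label{lower}
A(T)\ge c(d,\alpha)\,\frac{\theta^2\,T^3}{T^3+\la\one_\Sigma\ra}.
\end{equation}
If the medium is periodic and $S$ is connected, then $A(0)>0$ and $A$ is locally Lipschitz on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $b_p$ equal $p$ in $S$ and $(2dc_d/|\Sph|)\,p\cdot v$ on $\Sigma$. Since
\[
\int_{v\cdot n>0}(p\cdot v)(v\cdot n)\,dv=\frac{|\Sph|}{2d}\,p\cdot n,
\]
we have $Nb_p=p\cdot n$. The divergence theorem and \eqref{green} give \eqref{sol}, so $b_p\in\Hs$. Moreover $[b_p]\cdot p\ge\theta|p|^2$, which proves the first claim. For $\Phi\in\pi_p+\Hp$ we get
\[
\theta^2|p|^4\le\la b_p\cdot\Phi\ra^2\le\la\mathbf a_T\Phi\cdot\Phi\ra\la\mathbf a_T^{-1}b_p\cdot b_p\ra\le C|p|^2\big(1+T^{-3}\la\one_\Sigma\ra\big)\la\mathbf a_T\Phi\cdot\Phi\ra,
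\]
which is \eqref{lower}. By \eqref{cell}, $p\cdot A(T)p$ is a finite, nondecreasing and concave function of $T^3$. It is therefore locally Lipschitz for $T>0$.

In the periodic case, $\mathcal W$ consists of smooth periodic functions and contains the trigonometric polynomials, so it is dense in $H^1_{\rm per}(S)$. The infimum for $T=0$ is then attained at $\pi_p+D\chi$, where $\chi\in H^1_{\rm per}(S)$ solves the usual Neumann cell problem. If it is zero and $S$ is connected, then $p\cdot y+\chi$ is constant, so $p=0$. Using the same $\chi$ for $T>0$ gives $A(T)\le A(0)+CT^3$. By concavity, $A$ is Lipschitz as a function of $T^3$.
\end{proof}

From now on $\omega$ is typical in the sense of Appendix~\ref{app:two}. For uniformly bounded scalar functions $c_\ve$ on $S_\ve\cup\Sigma_\ve$ and $c\in L^\infty(\R^d)$, we write $c_\ve\sto c$ if for every ball $B$ and every $\eta>0$ there is a continuous function $\psi$ with
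\[
\int_B|c-\psi|\,dx+\limsup_{\ve\to0}\int_B|c_\ve-\psi|\,d\mu_\ve<\eta .
\]
This expresses strong convergence both in the solid and on the walls.

\begin{lemma}\label{lem:compact}
If $w_\ve$ is uniformly bounded and $\|D_\ve w_\ve\|\le C$, then $w_\ve\sto w$ along a subsequence, for some $w\in L^\infty(\R^d)$.
\end{lemma}

\begin{proof}
We have $\one_{S_\ve}\rightharpoonup\theta$ weakly-$*$, and we may assume that $\one_{S_\ve}w_\ve\rightharpoonup\theta w$. Partition $\R^d$ into cubes of side $\delta$. On each cube, the mean of $w_\ve$ over the solid tends to the mean of $w$. By \eqref{line1}, for small $\ve$ the function $w_\ve$ differs from these solid means by at most $C_B\delta$ in $L^1(S_\ve\cap B)$. Letting $\ve\to0$ and then $\delta\to0$, we find for every ball $B$ and every smooth $\psi$ that
\[
\limsup_{\ve\to0}\int_{S_\ve\cap B}|w_\ve-\psi|\,dx\le\int_B|w-\psi|\,dx .
\]
Take $\psi$ with the same uniform bound as $w_\ve$, and apply \eqref{line3} to $w_\ve-\psi$ with $a=1/k$. This gives
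\[
\limsup_{\ve\to0}\int_B|w_\ve-\psi|\,d\mu_\ve\le Ck\int_{B^+}|w-\psi|\,dx+C_B\la\one_\Sigma\one_{\{\ell_-<1/k\}}\ra .
\]
Choose first $k$ large and then $\psi$ close to $w$ in $L^1(B^+)$.
\end{proof}

We can now prove the homogenisation theorem. In case (b), the condition $\la\ell^2\ra<\infty$ holds automatically by Lemma~\ref{lem:paths}.

\begin{theorem}\label{thm:hom}
Suppose that Assumption~\ref{ass} holds and that either
\begin{enumerate}
\item[\rm(a)] $\la\ell^2\ra<\infty$ and $\inf g>0$, or
\item[\rm(b)] the medium is periodic and $S$ is connected.
\end{enumerate}
Then the problem
\begin{equation}\label{macro}
-\nabla\cdot(A(T)\nabla T)=\theta f\quad\text{in }\Omega,\qquad T\in g+H^1_0(\Omega),
\end{equation}
has a unique bounded solution $T\ge\inf g$. Almost surely, every family of weak solutions of \eqref{micro} satisfies
\[
\int_{S_\ve\cap\Omega}|T_\ve-T|^s\,dx\to0,\qquad\int\varphi\,J_\ve\cdot\pi_p^\ve\,d\mu_\ve\to\int_\Omega\varphi\,A(T)\nabla T\cdot p\,dx
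\]
as $\ve\to0$, for all $1\le s<4$, $p\in\R^d$ and $\varphi\in C_c(\Omega)$.
\end{theorem}

\begin{proof}
\emph{Step 1: compactness.} Since $T_\ve$ need not be uniformly bounded, we work with $z_\ve=(1+T_\ve^4)^{-1}\in(0,1]$. Put $\kappa(z)=4z^{5/4}(1-z)^{3/4}$, so that $\kappa(z_\ve)=4T_\ve^3z_\ve^2$. Then
\[
D_\ve z_\ve=-\kappa(z_\ve)(K^\ve)^{-1}J_\ve\ \text{ in }S_\ve,\qquad D_\ve z_\ve=-z_\ve z_\ve'\,M_\ve J_\ve\ \text{ on }\Sigma_\ve .
\]
Theorem~\ref{thm:est} bounds $\|J_\ve\|$, and hence $\|D_\ve z_\ve\|$. By Lemmas~\ref{lem:compact} and \ref{lem:two}, along a subsequence $z_\ve\sto z$, while $J_\ve$ and $D_\ve z_\ve$ converge two-scale to limits $J,Z\in L^2(\R^d;\HH)$ with
\begin{equation}\label{law}
Z=-\kappa(z)K^{-1}J\ \text{ in }S,\qquad Z=-z^2MJ\ \text{ on }\Sigma .
\end{equation}
The bound on $Q_\ve$ gives $\int_\Omega(z+\eta)^{-1}dx\le C$ for all $\eta>0$. Hence $z=(1+T^4)^{-1}$ for a function $T\ge\inf g$ that belongs to $L^4(\Omega)$ and equals $g$ outside $\Omega$. For each $k$ we have $\min\{T_\ve,k\}\sto\min\{T,k\}$. Together with the $L^4$ bounds, this gives $\int_{S_\ve\cap\Omega}|T_\ve-T|^s\,dx\to0$ for $s<4$.

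\emph{Step 2: the flux.} Let $\varphi\in C_c^\infty(\Omega)$, and let $w\in\mathcal W$ be such that $Dw$ lies in the countable set $\DD$ of Appendix~\ref{app:two}. We test \eqref{weak} with $\ve\varphi w^\ve$, for which
\[
D_\ve(\ve\varphi w^\ve)=\bar\varphi\,(Dw)^\ve+\ve\,\overline{w^\ve}\,D_\ve\varphi .
\]
The last term tends to zero in $L^2(\mu_\ve)$. As $J_\ve\cdot(Dw)^\ve$ is even, $\bar\varphi$ may be replaced by $\varphi$ under the integral. In the limit, $\int\varphi\la J\cdot Dw\ra\,dx=0$. We also test with $\varphi$ itself and use Lemma~\ref{lem:two}(iv). The two tests give
\begin{equation}\label{flux}
J(x)\in\Hs\ \text{ for a.e. }x\in\Omega,\qquad-\nabla\cdot[J]=\theta f\ \text{ in }\Omega .
\end{equation}

\emph{Step 3: the gradient.} For $b\in\DD\cap\Hs$ and $\varphi\in C_c^\infty(\R^d)$, identity \eqref{sol} applied to $\varphi z_\ve$ reads
\[
0=\int\bar\varphi\,b^\ve\cdot D_\ve z_\ve\,d\mu_\ve+\int\bar z_\ve\,b^\ve\cdot D_\ve\varphi\,d\mu_\ve .
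\]
By Lemma~\ref{lem:two}, its limit is $\int\varphi\la Z\cdot b\ra\,dx+\int z\,[b]\cdot\nabla\varphi\,dx=0$. By density this holds for all $b\in\Hs$. Since $[b]$ ranges over $\R^d$, we conclude that
\begin{equation}\label{grad}
z\in H^1_{\rm loc}(\R^d),\qquad Z(x)\in\pi_{\nabla z(x)}+\Hp\ \text{ for a.e. }x .
\end{equation}
Where $T>0$, relation \eqref{law} says that $\mathbf a_TZ=-\kappa(z)J$. By \eqref{flux} and \eqref{grad}, $Z(x)$ is then the minimiser in \eqref{cell} for $p=\nabla z(x)$. Thus
\begin{equation}\label{ident}
A(T)\nabla z=-\kappa(z)[J]\qquad\text{a.e. in }\Omega\cap\{T>0\}.
\end{equation}

\emph{Step 4: $J=0$ almost everywhere in $\Omega\cap\{T=0\}$.} This step is needed only in case (b). On this set $\nabla z=0$ and $\kappa(z)=0$. So \eqref{law}--\eqref{grad} give $0=\la Z\cdot J\ra=-\la\one_\Sigma J\,MJ\ra$, and the chord part of $J$ vanishes.

For the solid part, let $h(u)=(\eta-u_+^{1/4})_+$ and $0\le\varphi\in C_c^\infty(\Omega)$. We test \eqref{weak} with $\varphi h(u_\ve)=\varphi(\eta-T_\ve)_+$. Since $h$ is nonincreasing, \eqref{network} and \eqref{green} bound the radiative term as follows:
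\begin{align*}
\frac1\ve\int_{\Gamma_\ve}q_\ve\varphi h(u_\ve)\,d\sigma&\le\frac1\ve\int_{\Gamma_\ve}q_\ve\varphi h(R_\ve)\,d\sigma=\int_{\Sigma_\ve}D_\ve R_\ve\,D_\ve(\varphi h(R_\ve))\,d\mu_\ve\\
&\le\int_{\Sigma_\ve}\overline{h(R_\ve)}\,J_\ve D_\ve\varphi\,d\mu_\ve\le C\eta .
\end{align*}
As $f\ge0$, it follows that $\int_{S_\ve\cap\{T_\ve<\eta\}}\varphi|J_\ve|^2dx\le C\eta$. Now $(1-T_\ve/\eta)_+\sto(1-T/\eta)_+$, so for $b\in\DD$
\[
\Big|\int\varphi\,(1-T/\eta)_+\la\one_SJ\cdot b\ra\,dx\Big|\le C\eta^{1/2}.
\]
Letting $\eta\to0$ proves the claim.

\emph{Step 5: conclusion.} The truncation of $T$ to $[\eta,1/\eta]$ is a Lipschitz function of $z$. By \eqref{ident}, its gradient in $\Omega$ is $A(T)^{-1}[J]\one_{\{\eta<T<1/\eta\}}$. By Lemma~\ref{lem:A}, $A(T)\ge A(\inf g)>0$. Letting $\eta\to0$ and using Step~4, we obtain $T\in H^1_{\rm loc}(\R^d)$ and $A(T)\nabla T=[J]$ in $\Omega$. Since $T=g$ outside the Lipschitz domain $\Omega$, we have $T-g\in H^1_0(\Omega)$. So $T$ solves \eqref{macro}, and the fluxes converge as stated. Testing with $(T-t)_+$ and applying Stampacchia's lemma shows that $T$ is bounded.

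Uniqueness follows by a classical argument \cite[Theorem 10.7]{GT}. Let $W=T_1-T_2$ be the difference of two bounded solutions, and test the difference of the equations with $(\eta^{-1}-W^{-1})\one_{\{W>\eta\}}$. Since $|A(T_1)-A(T_2)|\le C|W|$, we obtain
\[
\int_{\{W>\eta\}}\frac{|\nabla W|^2}{W^2}\,dx\le C\int_\Omega|\nabla T_2|^2dx .
\]
Hence $\log\max\{W/\eta,1\}$ is bounded in $H^1_0(\Omega)$ as $\eta\to0$, which forces $W\le0$. By symmetry $W=0$. The limit therefore does not depend on the subsequence.
\end{proof}

\begin{remark}[Random examples]
By \eqref{crofton} and stationarity,
\[
2c_d\la(\ell-t)_+\ra\le\int_\Sph\mathbb P\big([0,tv]\cap S=\emptyset\big)\,dv .
\]
If the medium has a finite range of dependence, the right-hand side decays exponentially, so $\la\ell^2\ra<\infty$. Theorem~\ref{thm:hom}(a) thus covers unions of unit balls centred at Poisson points, with the balls forming either the solid or the pores. The intensity is arbitrary, and \eqref{lower} holds whether or not the solid percolates.
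\end{remark}

\section{Periodic media with infinite horizon}\label{sec:log}

Let the medium be periodic, and call a set \emph{free} if it does not meet $S$. A hyperplane with irrational normal is dense modulo $\Z^d$. So every free hyperplane has the form $\{k\cdot y=c\}$ for a primitive vector $k\in\Z^d$, which we count only up to sign. Let $C_k$ be the set of those $c$ for which this hyperplane is free. It is closed and $1$-periodic, and it is empty for large $|k|$ because $S$ contains a ball.

Modulo $\Z^d$, the solid is a finite union of connected open sets. Hence $C_k$ consists, modulo $1$, of finitely many closed intervals $I$. Each describes a free slab of width $|I|/|k|$ and volume fraction $|I|$. We define
\begin{equation}\label{Ainf}
A_\infty=\sum_k\sum_{I}\frac{|I|^2}{|k|}\Big(\mathrm{Id}-\frac{k\otimes k}{|k|^2}\Big).
\end{equation}
This matrix is positive definite exactly when there are two non-parallel free slabs of positive width. For balls of radius $\rho<1/2$ centred at the lattice points,
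\[
A_\infty=\frac{d-1}d\sum_k\frac{(1-2\rho|k|)_+^2}{|k|}\,\mathrm{Id}.
\]

The following lemma is proved in Appendix~\ref{app:paths}; compare \cite{Dettmann,NSV}.

\begin{lemma}\label{lem:paths}
If no hyperplane is free, in particular if $S$ is connected, then $\la\ell^2\ra<\infty$. In every periodic medium, as $t\to\infty$,
\begin{equation}\label{tails}
\begin{gathered}
\sup_\Gamma N\one_{\{\ell>t\}}\le\frac Ct,\qquad\la\one_{\{\ell>t\}}\ra\le\frac C{t^2},\\
\la(\ell\,p\cdot v)^2\one_{\{\ell\le t\}}\ra=\big(p\cdot A_\infty p+o(1)|p|^2\big)\log t .
\end{gathered}
\end{equation}
\end{lemma}

We describe the exchange between cells by the symbol
\[
\Psi(\xi)=\big\la\one_\Sigma\,|\exp(i(\lfloor y'\rfloor-\lfloor y\rfloor)\cdot\xi)-1|^2\big\ra,
\]
where $y,y'$ are the ends of the chord and $y\in\lfloor y\rfloor+Y$. Put $t=1/|\xi|$. Chords longer than $t$ contribute $O(|\xi|^2)$. For the others, the integrand is $(\ell\,\xi\cdot v)^2+O\big((1+\ell)|\xi|^2+\ell^4|\xi|^4\big)$, and $\la\ell^4\one_{\{\ell\le t\}}\ra\le Ct^2$. Therefore
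\begin{equation}\label{symbol}
\Psi(\xi)=\big(\xi\cdot A_\infty\xi+o(|\xi|^2)\big)\log(1/|\xi|)\qquad\text{as }\xi\to0 .
\end{equation}

For $m\in\Z^d$ let $w_m$ be the mean of $w$ over $S_\ve\cap\ve(m+Y)$, and let $\hat w$ be the step function equal to $w_m$ on $\ve(m+Y)$. For any such step function with bounded support we set
\[
\FF\hat w(\xi)=(2\pi)^{-d/2}\ve^d\sum_mw_m\exp(-i\ve m\cdot\xi)\quad\text{on }[-\pi/\ve,\pi/\ve]^d,
\]
and $\FF\hat w=0$ elsewhere. Parseval's identity and periodicity give $\|\FF\hat w\|_{L^2}=\|\hat w\|_{L^2}$ and, for two step functions,
\begin{equation}\label{parseval}
\int_{\Sigma_\ve}D_\ve\hat w_1\,D_\ve\hat w_2\,d\mu_\ve=\int\ve^{-2}\Psi(\ve\xi)\,\FF\hat w_1(\xi)\,\FF\hat w_2(-\xi)\,d\xi .
\end{equation}
We write $L=\log(1/\ve)$ and fix $s$ with $2<s<2d/(d-1)$.

\begin{lemma}\label{lem:sobolev}
Let $A_\infty>0$ and let $\ve$ be small. If $w\in H^1(S_\ve)$ vanishes outside a fixed ball, then
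\begin{align}
\ve^{-1/2}\|w-\hat w\|_{L^s(S_\ve)}+\ve^{-1}\|w-\hat w\|_\Gamma+\|D_\ve\hat w\|_\Sigma&\le C\|D_\ve w\|,\label{cells}\\
\|w\|_{L^s(S_\ve)}^2+\int(1+|\xi|)|\FF\hat w|^2d\xi&\le CL^{-1}\|D_\ve w\|^2 .\label{sobolev}
\end{align}
\end{lemma}

\begin{proof}
First take $\ve=1$. Cover $\overline{S\cap Y}$ by finitely many Lipschitz patches, and let $B$ be a ball containing them and the cells adjacent to $Y$. Inequality \eqref{line1} bounds $w-w_0$ in $L^1(S\cap B)$. The Sobolev and trace inequalities on the patches then give
\[
\|w-w_0\|_{L^s(S\cap Y)}^2+\|w-w_0\|_{L^2(\Gamma\cap Y)}^2+\sum_{|m|=1}|w_m-w_0|^2\le C\int_B|Dw|^2d\mu .
\]
Rescale and sum over the cells. Since $d(1/2-1/s)<1/2$, we obtain the bounds on the first two terms of \eqref{cells}. The bound on the third follows from \eqref{green}.

The sum over neighbouring cells also gives $\int|\xi|^2|\FF\hat w|^2d\xi\le C\|D_\ve w\|^2$. With \eqref{parseval} we find
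\begin{equation}\label{multiplier}
\int\big(\ve^{-2}\Psi(\ve\xi)+|\xi|^2\big)|\FF\hat w|^2d\xi\le C\|D_\ve w\|^2 .
\end{equation}
For $|\xi|\le\ve^{-1/2}$ the weight is at least $cL|\xi|^2$, by \eqref{symbol}. For $|\xi|\ge\ve^{-1/2}$ it is at least $L|\xi|$. Because the support is bounded, $|\FF\hat w|\le C\|\FF\hat w\|_{L^2}$, so a fixed small ball about $\xi=0$ carries at most half of $\|\FF\hat w\|_{L^2}^2$. This bounds the integral in \eqref{sobolev}.

By the Hausdorff--Young and H\"older inequalities, that integral controls $\|\hat w\|_{L^s}^2$, again because $d(1/2-1/s)<1/2$. Estimate \eqref{cells} completes the proof.
\end{proof}

Since the effective conductivity is now of order $L$, a source must be of the same order to affect the limit.

\begin{theorem}\label{thm:log}
Suppose that Assumption~\ref{ass} holds and that the medium is periodic, with two non-parallel free slabs of positive width. Let $T_\ve$ be weak solutions of \eqref{micro} with source $f\log(1/\ve)$ in place of $f$. Then $T_\ve$ is uniformly bounded for small $\ve$, and $\|T_\ve^4-U\|_{L^2(S_\ve\cap\Omega)}\to0$, where
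\begin{equation}\label{macrolog}
-\nabla\cdot(A_\infty\nabla U)=\theta f\quad\text{in }\Omega,\qquad U\in g^4+H^1_0(\Omega).
\end{equation}
In particular, the limit depends on neither $K$ nor $e$.
\end{theorem}

\begin{proof}
\emph{Step 1: bounds.} Inequality \eqref{level}, with source $Lf$, and \eqref{sobolev} give
\[
\|(T_\ve-t)_+\|_{L^s(S_\ve)}^2\le C\|(T_\ve-t)_+\|_{L^1(S_\ve)}\qquad(t\ge t_0).
\]
So $T_\ve\le C$ by Stampacchia's lemma. If $\varphi$ is Lipschitz and constant outside a compact set, then \eqref{tails} gives
\begin{equation}\label{lip}
\|D_\ve\varphi\|^2\le C\big(1+\la\min\{\ell,1/\ve\}^2\ra\big)\le CL .
\end{equation}
Thus \eqref{energy} yields $\|J_\ve\|^2+\|D_\ve u_\ve\|^2\le CL$.

\emph{Step 2: compactness.} Put $w_\ve=u_\ve-g_\infty^4$. The functions $\FF\hat w_\ve$ are locally bounded and equi-Lipschitz, since the $\hat w_\ve$ are bounded and supported in a fixed ball. By \eqref{sobolev} they are tight in $L^2$. A subsequence therefore converges in $L^2$ to the Fourier transform of a function $w$.

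The Fourier transform of $\hat w_\ve$ equals $(1+o(1))\FF\hat w_\ve$ on bounded sets, and the two have the same $L^2$ norm. Hence $\hat w_\ve\to w$ in $L^2(\R^d)$. Fatou's lemma in \eqref{multiplier}, divided by $L$, shows that $w\in H^1(\R^d)$. Let $U=w+g_\infty^4$. By \eqref{cells}, $\|u_\ve-U\|_{L^2(S_\ve)}\to0$. Since $U=g^4$ outside $\Omega$, we have $U\in g^4+H_0^1(\Omega)$.

\emph{Step 3: the equation.} Test the equation with $\varphi\in C_c^\infty(\Omega)$. The conduction term is $O(L^{1/2})$. Let $\varphi_\ve$ be the step function with values $\varphi(\ve m)$. By \eqref{green}, the radiative term equals
\begin{equation}\label{split}
\int_{\Sigma_\ve}D_\ve\hat u_\ve\,D_\ve\varphi_\ve\,d\mu_\ve+\int_{\Sigma_\ve}D_\ve\hat u_\ve\,D_\ve(\varphi-\varphi_\ve)\,d\mu_\ve-\int_{\Gamma_\ve}(R_\ve-\hat u_\ve)ND_\ve\varphi\,d\sigma .
\end{equation}
The second integral is $O(L^{1/2})$, by \eqref{green}, \eqref{cells} and $\|\varphi-\varphi_\ve\|_\Gamma\le C\ve$.

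For the third, \eqref{network}, \eqref{green} and \eqref{cells} give $\|R_\ve-\hat u_\ve\|_\Gamma\le C\ve L^{1/2}$. We split $ND_\ve\varphi$ at $\ell^\ve=t$ and apply the Cauchy--Schwarz inequality to the long chords. With \eqref{tails} and \eqref{lip}, this gives
\[
\|ND_\ve\varphi\|_\Gamma^2\le Ct^2+C\sup_\Gamma\big(N\one_{\{\ell>t\}}\big)\|D_\ve\varphi\|^2\le C(t^2+L/t).
\]
The choice $t=L^{1/3}$ shows that the third integral is $O(L^{5/6})$.

It remains to apply \eqref{parseval} to the first integral. By \eqref{symbol}, the multiplier $L^{-1}\ve^{-2}\Psi(\ve\xi)$ tends to $\xi\cdot A_\infty\xi$ and is bounded by $C(1+|\xi|^2)$. By Poisson summation, $\FF\varphi_\ve$ converges to the Fourier transform of $\varphi$ and decays faster than any power, uniformly in $\ve$. Their product thus converges in $L^2$. After division by $L$, the equation passes to the limit
\[
\int_\Omega A_\infty\nabla U\cdot\nabla\varphi\,dx=\theta\int_\Omega f\varphi\,dx .
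\]
The solution of \eqref{macrolog} is unique, so the whole family converges.
\end{proof}

\begin{remark}[Remaining periodic geometries]
For $\inf g>0$, Theorems~\ref{thm:hom} and \ref{thm:log} cover all periodic media apart from two degenerate classes. In the first, free slabs of positive width exist but are all parallel. In the second, all free slabs have width zero and yet $\la\ell^2\ra=\infty$. We make no claim for these.
\end{remark}

\appendix
\section{Two-scale convergence on the solid and its chords}\label{app:two}

We adapt the construction of \cite{ZP}; see also \cite{Faggionato}. Choose a countable dense $\mathbb Q$-linear subspace $\DD$ of $\HH$ that contains the fields $\pi_p$ with $p\in\mathbb Q^d$, a dense subset of $\Hs$, and a subset of $D\mathcal W$ that is dense in $\Hp$. We take it to be invariant under $\one_S$, $\one_SK^{-1}$ and $\one_\Sigma M$.

By the ergodic theorem for random measures \cite{ZP}, every stationary $h$ with $\la|h|\ra<\infty$ almost surely satisfies
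\begin{equation}\label{ergodic}
\int\varphi h^\ve\,d\mu_\ve\to\la h\ra\int\varphi\,dx\qquad\text{for all }\varphi\in C_c(\R^d).
\end{equation}
We call $\omega$ \emph{typical} if \eqref{sol} holds for all $b\in\DD\cap\Hs$ and \eqref{ergodic} holds for the following countably many functions. First take $1$, $\one_S$, $\ell^2$, $\one_\Sigma\one_{\{\ell_-<1/k\}}$, $b_1\cdot b_2$ and $\one_\Sigma(\overline{rNb_1})^2$, with $b_1,b_2\in\DD$ and $k\in\mathbb N$. Then, for each such $h$, add $|h|\one_{\{|h|>k\}}$ and $|h|\one_{\{\ell>k\}}$. Almost every $\omega$ is typical. In a periodic medium every $\omega$ is.

A sequence $F_\ve$, bounded in $L^2(\mu_\ve)$, \emph{converges two-scale} to $F\in L^2(\R^d;\HH)$ if
\[
\int\varphi\,F_\ve\cdot b^\ve\,d\mu_\ve\to\int\varphi(x)\la F(x)\cdot b\ra\,dx\qquad\text{for all }\varphi\in C_c(\R^d),\ b\in\DD .
\]

\begin{lemma}\label{lem:two}
Let $\omega$ be typical, let $\|F_\ve\|\le C$, and let $c_\ve\sto c$ and $\tilde c_\ve\sto\tilde c$.
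\begin{enumerate}
\item[\rm(i)] A subsequence of $F_\ve$ converges two-scale to some $F$.
\item[\rm(ii)] $c_\ve'\sto c$, and $H(c_\ve,\tilde c_\ve)\sto H(c,\tilde c)$ for every continuous function $H$.
\item[\rm(iii)] If $F_\ve\to F$ two-scale, then $c_\ve F_\ve\to cF$ two-scale. Moreover $\int c_\ve\varphi h^\ve d\mu_\ve\to\la h\ra\int c\varphi\,dx$ for $\varphi\in C_c(\R^d)$ and $h=\one_S$ or $h=b_1\cdot b_2$, $b_i\in\DD$.
\item[\rm(iv)] For $\varphi\in C_c^\infty(\R^d)$ we have $\|D_\ve\varphi-\sum_i\overline{\partial_i\varphi}\,\pi_{\mathbf e_i}^\ve\|\to0$, where $(\mathbf e_i)$ is the standard basis.
\item[\rm(v)] If $F_\ve$ is odd on $\Sigma_\ve$ and $F_\ve\to F$ two-scale, then $\one_{S_\ve}(K^\ve)^{-1}F_\ve\to\one_SK^{-1}F$ and $\one_{\Sigma_\ve}M_\ve F_\ve\to\one_\Sigma MF$ two-scale.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{ergodic}, the norm of a finite sum $\sum\varphi_ib_i^\ve$ tends to the norm of $\sum\varphi_ib_i$ in $L^2(\R^d;\HH)$. A diagonal argument and the Riesz representation theorem give $F$.

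For the other parts, let $h$ be one of the functions in the first list. Splitting at $\ell=k$ and letting $k\to\infty$ gives
\begin{equation}\label{long}
\int_B|h^\ve|\min\{1,\ve\ell^\ve\}\,d\mu_\ve\to0\qquad\text{for every ball }B .
\end{equation}
The functions $\psi$ in the definition of $\sto$ can be taken Lipschitz and with the same uniform bound as $c_\ve$ and $c$.

(ii) By reversal,
\[
\int_B|c_\ve'-\psi|\,d\mu_\ve\le\int_{B^+}|c_\ve-\psi|\,d\mu_\ve+C_\psi\int_B\min\{1,\ve\ell^\ve\}\,d\mu_\ve ,
\]
and \eqref{long} gives the first claim. The second follows because, on compact sets, $|H(a)-H(\tilde a)|\le\eta+C_\eta|a-\tilde a|$ for every $\eta>0$.

(iii) Both statements are clear when $c_\ve$ is replaced by $\psi$. The error is controlled, after the Cauchy--Schwarz inequality in the first case, by
\[
\limsup_{\ve\to0}\int_B|c_\ve-\psi||h^\ve|\,d\mu_\ve\le k\limsup_{\ve\to0}\int_B|c_\ve-\psi|\,d\mu_\ve+C_B\la|h|\one_{\{|h|>k\}}\ra .
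\]
Choose first $k$ and then $\psi$.

(iv) The difference vanishes in the solid and on chords with no end in the support of $\varphi$. On the other chords it is at most $C\ell^\ve\min\{1,\ve\ell^\ve\}$. Use reversal and \eqref{long} with $h=\ell^2$.

(v) The first statement follows from the invariance of $\DD$. For the second, let $\varphi\in C_c^\infty(\R^d)$, $b\in\DD$ and $h=rNb$. Oddness and the symmetry of $M_\ve$ give
\[
\int_{\Sigma_\ve}\varphi\,b^\ve M_\ve F_\ve\,d\mu_\ve=\int_{\Sigma_\ve}F_\ve\,M_\ve(\bar\varphi b^\ve)\,d\mu_\ve .
\]
By the product rule,
\[
M_\ve(\bar\varphi b^\ve)-\bar\varphi\,(Mb)^\ve=-(\varphi'-\varphi)\,\bar h^\ve-\frac\ve2D_\ve\big(r^\ve N((\varphi'-\varphi)b^\ve)\big).
\]
Since $|\varphi'-\varphi|\le C\min\{1,\ve\ell^\ve\}$, the right-hand side tends to zero in $L^2(\Sigma_\ve)$, by \eqref{green}, reversal and \eqref{long}. The integral therefore converges to $\int\varphi\la\one_\Sigma F\,Mb\ra\,dx=\int\varphi\la\one_\Sigma b\,MF\ra\,dx$.
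\end{proof}

\section{Proof of Lemma~\ref{lem:paths}}\label{app:paths}

We use Fourier series, as was done for free path lengths in \cite{BGW}. Let $\chi=\min\{1,\operatorname{dist}(\cdot,\R^d\setminus S)\}$, and let $\chi_k(c)$ be its mean over the hyperplane $\{k\cdot y=c\}$ modulo $\Z^d$. The function $\chi_k$ is continuous and $1$-periodic, and it vanishes exactly on $C_k$. Approximation of $\chi$ by trigonometric polynomials shows that $\chi_k\to\int_Y\chi>0$ uniformly as $|k|\to\infty$.

Fix a small $\eta>0$. If a compact interval contains a point at distance at least $\eta$ from $C_k$, then a fraction at least $\eta/4$ of it lies at distance at least $\eta/2$ from $C_k$. So there is $a>0$ such that, for every $k$, the mean of $\chi_k$ over every such interval exceeds $3a$. This includes intervals reduced to a point, and all intervals if $C_k=\emptyset$. We also take $3a<\int_Y\chi$.

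Choose a real trigonometric polynomial $P$ with $|P-\chi|\le a$. Write it as a finite sum
\[
P(y)=P_0+\sum_kP_k(k\cdot y),
\]
where the $k$ are primitive and each $P_k$ has mean zero. Averaging gives $|P_0-\int_Y\chi|\le a$ and $|P_0+P_k-\chi_k|\le a$. The mean of $P_k(k\cdot y)$ over a segment of length $t$ and direction $v$ is $O(1/(t|k\cdot v|))$. Call a vector $k$ in the sum \emph{resonant} if $t|k\cdot v|<\Lambda$, where $\Lambda$ is so large that the nonresonant terms contribute at most $a$ in total.

On a free segment $\chi=0$, so the mean of $P$ is at most $a$. There are three cases.
\begin{itemize}
\item If no $k$ is resonant, then $\int_Y\chi\le3a$, which is impossible.
\item If exactly one $k$ is resonant, then the mean of $\chi_k(k\cdot y)$ over the segment is at most $3a$. Hence $C_k\ne\emptyset$, and $k\cdot y$ stays within distance $\eta$ of $C_k$ along the segment.
\item The directions $v$ with two or more resonant vectors have measure $O(t^{-2})$.
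\end{itemize}
Consequently the directions of free segments of length $t$ lie in a set of measure $O(t^{-1})$, which proves the first bound in \eqref{tails}. If no hyperplane is free, this improves to $O(t^{-2})$.

Let $\vartheta_t(v)$ be the volume of the set of $y\in Y$ for which $[y,y+tv]$ is free. The points $y\in Y$ for which the image of this segment under $y\mapsto k\cdot y$ lies, modulo $1$, in a given interval of length $\lambda<1$ have volume $(\lambda-t|k\cdot v|)_+$. As $t\to\infty$,
\[
t\int_\Sph(p\cdot v)^2(\lambda-t|k\cdot v|)_+\,dv\to\frac{\lambda^2}{|k|}\int_{\Sph\cap k^\perp}(p\cdot v)^2dv=\frac{c_d\lambda^2}{|k|}\Big(|p|^2-\frac{(p\cdot k)^2}{|k|^2}\Big).
\]
Summing over the slabs with $\lambda=|I|$ gives a lower bound for $\vartheta_t$, because segments counted twice have directions in a set of measure $O(t^{-2})$. The three cases above give an upper bound with $\lambda=|I|+2\eta$, again up to directions of measure $O(t^{-2})$. Letting $t\to\infty$ and then $\eta\to0$, we obtain
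\begin{equation}\label{freepath}
t\int_\Sph(p\cdot v)^2\vartheta_t(v)\,dv\to c_d\;p\cdot A_\infty p .
\end{equation}

For almost every $v$, all half-lines of direction $\pm v$ are dense modulo $\Z^d$. The chords of direction $v$ then fill the pore space up to a null set, and \eqref{crofton} gives
\[
\int_\Sph(p\cdot v)^2\vartheta_t(v)\,dv=2c_d\la(p\cdot v)^2(\ell-t)_+\ra .
\]
If no hyperplane is free, it follows that $\la(\ell-t)_+\ra\le C/(1+t^2)$, and integration in $t$ gives $\la\ell^2\ra<\infty$. A connected periodic solid has points on both sides of every hyperplane, so it meets all of them.

In general $\la(\ell-t)_+\ra\le C/t$. Hence $\la\ell\one_{\{\ell>t\}}\ra\le2\la(\ell-t/2)_+\ra\le C/t$, which implies the second bound in \eqref{tails}. Finally, $\int_0^t(\ell-t')_+\,dt'$ equals $\ell^2/2$ if $\ell\le t$ and is at most $t\ell$ otherwise. Therefore
\[
c_d\la(\ell\,p\cdot v)^2\one_{\{\ell\le t\}}\ra=\int_0^t\!\!\int_\Sph(p\cdot v)^2\vartheta_{t'}(v)\,dv\,dt'+O(|p|^2),
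\]
and \eqref{freepath} gives the last assertion. \qed

\begin{thebibliography}{99}\small

\bibitem{Acerbi} E.~Acerbi, V.~Chiad\`o Piat, G.~Dal Maso and D.~Percivale, An extension theorem from connected sets, and homogenization in general periodic domains, \emph{Nonlinear Anal.} 18 (1992), 481--496.

\bibitem{Allaire} G.~Allaire, Homogenization and two-scale convergence, \emph{SIAM J. Math. Anal.} 23 (1992), 1482--1518.

\bibitem{AE} G.~Allaire and K.~El Ganaoui, Homogenization of a conductive and radiative heat transfer problem, \emph{Multiscale Model. Simul.} 7 (2009), 1148--1170.

\bibitem{AH1} G.~Allaire and Z.~Habibi, Homogenization of a conductive, convective, and radiative heat transfer problem in a heterogeneous domain, \emph{SIAM J. Math. Anal.} 45 (2013), 1136--1178.

\bibitem{AH2} G.~Allaire and Z.~Habibi, Second order corrector in the homogenization of a conductive-radiative heat transfer problem, \emph{Discrete Contin. Dyn. Syst. Ser. B} 18 (2013), 1--36.

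\bibitem{Amosov} A.~A.~Amosov, Asymptotic approximations for the stationary radiative-conductive heat transfer problem in the two-dimensional system of plates, \emph{Russian J. Numer. Anal. Math. Modelling} 32 (2017), doi:10.1515/rnam-2017-0015.

\bibitem{Bakhvalov} N.~S.~Bakhvalov, Averaging of the heat transfer process in periodic media in the presence of radiation, \emph{Differ. Uravn.} 17 (1981), 1765--1773.

\bibitem{BGW} J.~Bourgain, F.~Golse and B.~Wennberg, On the distribution of free path lengths for the periodic Lorentz gas, \emph{Comm. Math. Phys.} 190 (1998), 491--508.

\bibitem{Dettmann} C.~P.~Dettmann, New horizons in multidimensional diffusion: the Lorentz gas and the Riemann hypothesis, \emph{J. Stat. Phys.} 146 (2012), 181--204.

\bibitem{Druet} P.-\'E.~Druet, Weak solutions to a stationary heat equation with nonlocal radiation boundary condition and right-hand side in $L^p$ $(p\ge1)$, \emph{Math. Methods Appl. Sci.} 32 (2009), 135--166.

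\bibitem{Faggionato} A.~Faggionato, Random walks and exclusion processes among random conductances on random infinite clusters: homogenization and hydrodynamic limit, \emph{Electron. J. Probab.} 13 (2008), 2217--2247.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Heida} M.~Heida, Stochastic homogenization on perforated domains I: Extension operators, \emph{Netw. Heterog. Media} 18 (2023).

\bibitem{KS} D.~Kinderlehrer and G.~Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem{MaCui} Q.~Ma and J.~Cui, Second-order two-scale analysis method for the heat conductive problem with radiation boundary condition in periodical porous domain, \emph{Commun. Comput. Phys.} 14 (2013), 1027--1057.

\bibitem{NSV} P.~N\'andori, D.~Sz\'asz and T.~Varj\'u, Tail asymptotics of free path lengths for the periodic Lorentz process: on Dettmann's geometric conjectures, \emph{Comm. Math. Phys.} 331 (2014), 111--137.

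\bibitem{Nguetseng} G.~Nguetseng, A general convergence result for a functional related to the theory of homogenization, \emph{SIAM J. Math. Anal.} 20 (1989), 608--623.

\bibitem{Oppenheim} A.~K.~Oppenheim, Radiation analysis by the network method, \emph{Trans. ASME} 78 (1956), 725--735.

\bibitem{RPH} C.~M.~Rooney, C.~P.~Please and S.~D.~Howison, Homogenisation applied to thermal radiation in porous media, \emph{European J. Appl. Math.} 32 (2021).

\bibitem{Sanders} D.~P.~Sanders, Normal diffusion in crystal structures and higher-dimensional billiard models with gaps, \emph{Phys. Rev. E} 78 (2008), 060101.

\bibitem{SV} D.~Sz\'asz and T.~Varj\'u, Limit laws and recurrence for the planar Lorentz process with infinite horizon, \emph{J. Stat. Phys.} 129 (2007), 59--80.

\bibitem{Tiihonen} T.~Tiihonen, Stefan--Boltzmann radiation on non-convex surfaces, \emph{Math. Methods Appl. Sci.} 20 (1997), 47--57.

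\bibitem{ZP} V.~V.~Zhikov and A.~L.~Pyatnitskii, Homogenization of random singular structures and random measures, \emph{Izv. Math.} 70 (2006), 19--67.

\end{thebibliography}
\end{document}
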